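\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\one}{\mathbf{1}}

\title{Homomorphisms of Distance-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberson proved that every endomorphism of a primitive strongly regular graph is an automorphism or a coloring. We prove theorems of this kind in unbounded diameter, without assuming any symmetry or underlying geometry. Let $G$ be a distance-regular graph with valency $k$ and least eigenvalue $\tau$. If $\tau>-k/(a_1+1)$, then $G$ is a core. If $\tau<-k/(a_1+1)$ and an explicit inequality holds, then every homomorphism between graphs with the intersection array of $G$ is an isomorphism or a coloring. On the boundary, we show that if $G$ has the intersection numbers of a thick near $2d$-gon, then all of its retracts are strongly closed. It follows that the core of every distance-regular graph with classical parameters $(d,b,\alpha,\beta)$ and $d\ge 9$ is distance-regular, and that such a graph is a pseudocore whenever $\alpha\neq0$.
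\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map $\varphi:V(G)\to V(H)$ that takes edges to edges. It is an \emph{endomorphism} when $G=H$, and a \emph{coloring} when its image is a clique. An endomorphism that fixes each vertex of its image is a \emph{retraction}, and the subgraph induced on that image is a \emph{retract}. The smallest retracts of a graph are all isomorphic, and any one of them is called its \emph{core}. A graph is its own core exactly when all of its endomorphisms are automorphisms.

Two weaker kinds of rigidity will concern us. A graph is \emph{core-complete} if its core is the whole graph or a clique. It is a \emph{pseudocore} if each of its endomorphisms is an automorphism or a coloring. The second property implies the first.

A connected graph of diameter $d$ is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $u$ and $v$ are at distance $i$, the vertex $u$ has exactly $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $v$. These numbers make up its \emph{intersection array}. Most known families of unbounded diameter have \emph{classical parameters} $(d,b,\alpha,\beta)$, meaning that
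\[
b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]),
\]
where $[i]=1+b+\dots+b^{i-1}$. Examples are the Hamming, Johnson, Grassmann, dual polar and forms graphs. The parameters need not determine the graph, and the graph need not be vertex-transitive, as the twisted Grassmann graphs show~\cite{twisted}.

Cameron \& Kazanidis~\cite{CK} proved that rank 3 graphs are core-complete and conjectured the same for strongly regular graphs. Godsil \& Royle~\cite{GR} proved that distance-transitive graphs are core-complete, and that non-bipartite distance-regular graphs without triangles are cores. Roberson~\cite{Rob} settled the conjecture by showing that primitive strongly regular graphs are pseudocores. His wider aim was to learn how much regularity alone says about endomorphisms, and he proposed distance-regular graphs as the next case. Deciding which of these are core-complete is Problem~45 of van Dam, Koolen \& Tanaka~\cite{DKT}.

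Geertsema, Godsil \& Guo~\cite{GGG} carried Roberson's method over to larger diameter and obtained necessary conditions for a retraction to exist. Ge, Knauer \& Koolen~\cite{GKK} then proved that non-bipartite antipodal distance-regular graphs of diameter three or four are pseudocores. They also found distance-regular graphs that are not core-complete: the Doob graphs that are Cartesian products of two or more Shrikhande graphs retract onto a single factor. Several individual families, including the Grassmann and bilinear forms graphs, are known to be pseudocores by arguments specific to each family (see~\cite{HLW} and its references).

Our results hold in unbounded diameter. Write $k$ for the valency and $-t$ for the least eigenvalue of a distance-regular graph $G$, and put
\[
\gamma=\frac{t(a_1+1)-k}{t(t-1)}.
\]
Theorem~\ref{thm:main} says that $G$ is a core if $\gamma<0$, and a pseudocore if $\gamma>0$ and $\gamma^2t>\nu^2\ell$. Here $\nu$ and $\ell$ are local quantities bounded by the intersection array. The theorem also applies to homomorphisms between different graphs with the same array. Bipartite, Hamming and Doob graphs all have $\gamma=0$, so this boundary needs a different statement. Theorem~\ref{thm:retract} says that if $a_1>0$, $c_2>1$ and $a_i=a_1c_i$ for all $i$, then every retract of $G$ is distance-regular.

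Together these give Theorem~\ref{thm:classical}: \emph{the core of a distance-regular graph with classical parameters and $d\ge9$ is distance-regular, and the graph is a pseudocore if $\alpha\ne0$.} We do not solve Problem~45 for all distance-regular graphs. Section~\ref{sec:discussion} lists what remains.

We start from Roberson's observation that a homomorphism respects the least eigenspace. His proof goes on to use pairs of vertices at maximum distance, and an endomorphism need not preserve the distance of any such pair. We work inside a single neighborhood instead. There the fiber sizes of a homomorphism satisfy an eigenvalue equation, and two counting arguments show that a fiber can only have size $0$, $1$ or $t$. When $\gamma=0$, a maximum principle takes the place of these counts.

\subsection{Notation}

Graphs are finite and simple. We write $u\sim v$ for adjacency and $\partial(u,v)$ for distance. The set of neighbors of $u$ is $N(u)$. The subgraph it induces is the \emph{local graph} at $u$, and has adjacency matrix $A_u$. The number of edges between disjoint sets $S$ and $T$ is $e(S,T)$. A \emph{kite} is an induced $K_4$ minus an edge. We use $J$ and $\one$ for the all ones matrix and vector.

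\section{Properties of Distance-Regular Graphs}

Throughout this section $G$ is distance-regular of diameter $d\ge2$, with adjacency matrix $A$. The first two subsections are standard, and~\cite{BCN} is our reference for them.

\subsection{Algebraic properties}

Scale the projection onto the eigenspace of an eigenvalue $\lambda$ so that its diagonal entries are one. Its $uv$-entry is then a number $\sigma_{\partial(u,v)}$. These \emph{cosines} satisfy $\sigma_0=1$ and
\begin{equation}\label{eq:rec}
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\lambda\sigma_i\qquad(0\le i\le d),
\end{equation}
and any $\lambda$ for which this system is solvable is an eigenvalue. The least eigenvalue is the only one whose cosines alternate in sign. It is also the only one for which the differences $\sigma_i-\sigma_{i+1}$ alternate in sign~\cite[Section~4.1]{BCN}. The cases $i=0,1$ of~\eqref{eq:rec} give
\begin{equation}\label{eq:two}
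\sigma_1=\lambda/k,\qquad b_1(\sigma_1-\sigma_2)=(\lambda+1)(1-\sigma_1).
\end{equation}

Let $\tau=-t$ be the least eigenvalue. As $G$ is not complete, $t>1$. We denote the cosines of $\tau$ by $w_i$ and the scaled projection by $E$. Thus $E$ is the Gram matrix of unit vectors $p_u$ with
\[
\langle p_u,p_v\rangle=w_{\partial(u,v)},\qquad \sum_{x\sim u}p_x=\tau p_u.
\]
Define
\[
\theta=\frac{b_1}{t-1}-1,\qquad \delta=a_1-\theta.
\]
Since $k=1+a_1+b_1$, we have
\begin{equation}\label{eq:k}
\delta=\gamma t,\qquad k=t(\theta+1)+\delta .
\end{equation}
Equation~\eqref{eq:two} shows that $w_2>w_1$ and $1-w_2=\theta(w_2-w_1)$. In particular $\theta\ge0$.

\subsection{Local graphs}

Each local graph is $a_1$-regular on $k$ vertices. The eigenvalue bounds in this subsection are due to Terwilliger~\cite[Theorem~4.4.3]{BCN}. We need the case of equality, so we include the calculation.

\begin{lemma}\label{lem:local}
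Let $u$ be a vertex of $G$.
\begin{enumerate}[(a)]
\item If $\xi\in\mathbb R^{N(u)}$ is orthogonal to $\one$, then $\xi^TA_u\xi\le\theta\,\xi^T\xi$. Moreover, $\sum_x\xi(x)p_x=0$ if and only if $A_u\xi=\theta\xi$.
\item Every $T\subseteq N(u)$ satisfies $e(T,N(u)\setminus T)\ge\delta|T|(k-|T|)/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The submatrix of $E$ indexed by $N(u)$ is $w_2J+(w_2-w_1)(\theta I-A_u)$. So for $\xi\perp\one$,
\[
\Big\|\sum_x\xi(x)p_x\Big\|^2=(w_2-w_1)\,\xi^T(\theta I-A_u)\xi .
\]
Hence $\theta I-A_u$ is positive semidefinite on the invariant subspace $\one^\perp$, and (a) follows. For (b), take $\xi=\one_T-(|T|/k)\one$. The number of edges in question is $\xi^T(a_1I-A_u)\xi\ge\delta\,\xi^T\xi$.
\end{proof}

Let $\nu(G)$ be the largest number of common neighbors that two distinct non-adjacent vertices of a local graph have within that local graph. Let $\ell(G)$ be the largest number of pairwise non-adjacent common neighbors of two adjacent vertices of $G$. For any eigenvalue $\lambda$ with $-1<\lambda<k$,
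\begin{equation}\label{eq:nuell}
\nu(G)\le c_2-1,\qquad \ell(G)\le\kappa^2,\quad\text{where }\kappa=1+\frac{b_1}{\lambda+1}.
\end{equation}
The first bound is clear. For the second, \eqref{eq:two} shows that the cosine matrix of $\lambda$ restricts to $\sigma_2J+(\sigma_1-\sigma_2)(A_u+\kappa I)$ on $N(u)$, with $\sigma_1>\sigma_2$. So no eigenvalue of $A_u$ is below $-\kappa$. An induced star with $\ell$ leaves has eigenvalue $-\sqrt\ell$, and interlacing gives the bound.

\subsection{Near polygon parameters}\label{sec:np}

We say that $G$ has \emph{near polygon parameters} if $a_1>0$ and $a_i=a_1c_i$ for $1\le i\le d$. If such a graph has no kites, it is the point graph of a regular near $2d$-gon with at least three points on each line. We allow kites, which occur for instance in the Doob graphs.

Put $s=a_1+1$. Substitution shows that $\sigma_i=(-1/s)^i$ solves~\eqref{eq:rec} with $\lambda=-k/s$ if and only if $a_i=a_1c_i$ for all $i$. So a graph with near polygon parameters has
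\[
t=k/s,\qquad w_i=(-1/s)^i,\qquad \gamma=0,\qquad\theta=a_1.
\]
The identity behind part (c) of the next lemma is related to the thin modules of Go \& Terwilliger~\cite{GT}. We derive it by counting.

\begin{lemma}\label{lem:components}
Suppose $G$ has near polygon parameters, and let $K$ be a component of the local graph at $u$. For $v\ne u$, let $c_K(v)$ be the number of vertices of $K$ at distance $\partial(u,v)-1$ from $v$. Then:
\begin{enumerate}[(a)]
\item $\sum_{x\in K}p_x=w_1|K|\,p_u$.
\item Exactly $a_1c_K(v)$ vertices of $K$ are at distance $\partial(u,v)$ from $v$.
\item If $v\sim v'$ and $\partial(u,v)=\partial(u,v')$, then $c_K(v)=c_K(v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\theta=a_1$, Lemma~\ref{lem:local}(a) applied to $\one_K-(|K|/k)\one$ gives (a).

Let $j=\partial(u,v)$, and let $n_-,n_0,n_+$ count the vertices of $K$ at distance $j-1,j,j+1$ from $v$. Taking the inner product of (a) with $p_v$ and dividing by $w_j$ gives
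\[
-sn_-+n_0-n_+/s=-(n_-+n_0+n_+)/s.
\]
Hence $n_0=(s-1)n_-$, which is (b).

Part (c) is clear for $j=1$, so let $j\ge2$. Write $N_i$ for the set of neighbors of $v$ at distance $i$ from $u$. First count the pairs $(x,w)$ with $x\in K$, $w\sim v$ and $\partial(x,w)=j-2$. Every such pair has $w\in N_{j-1}$ and $\partial(x,v)=j-1$, so
\[
\sum_{w\in N_{j-1}}c_K(w)=c_{j-1}c_K(v).
\]
Next count the pairs with $\partial(x,w)=j-1$ instead. These have $w\in N_{j-1}\cup N_j$ and $\partial(x,v)\in\{j-1,j\}$. By (b),
\[
a_1\sum_{w\in N_{j-1}}c_K(w)+\sum_{w\in N_j}c_K(w)=a_{j-1}c_K(v)+c_j\,a_1c_K(v).
\]
The two equations give $\sum_{w\in N_j}c_K(w)=a_jc_K(v)$, and $|N_j|=a_j>0$. So on the subgraph induced by the vertices at distance $j$ from $u$, the value of $c_K$ at each vertex is the average of its values at the neighbors. By the maximum principle, $c_K$ is constant on each component of this subgraph.
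\end{proof}

\section{Properties of Homomorphisms Between DRGs}\label{sec:main}

In this section $G$ and $H$ are distance-regular graphs of diameter at least two with the same intersection array, and $\varphi$ is a homomorphism from $G$ to $H$. We use $p$ for the unit vectors of both graphs. The first lemma is Roberson's~\cite{Rob}, as extended to distance-regular graphs in~\cite{GGG}.

\begin{lemma}\label{lem:relations}
If $\sum_{u\in V(G)}\xi(u)p_u=0$, then $\sum_{u\in V(G)}\xi(u)p_{\varphi(u)}=0$.
\end{lemma}
\begin{proof}
Let $M$ be the Gram matrix of the vectors $p_{\varphi(u)}$. It agrees with $E$ on the diagonal and on the edges of $G$, so $\tr((A-\tau I)M)=\tr((A-\tau I)E)=0$. Both $A-\tau I$ and $M$ are positive semidefinite, and so their product is zero. Thus the columns of $M$ lie in the $\tau$-eigenspace of $A$. The hypothesis says that $\xi$ is orthogonal to this eigenspace, and therefore $\xi^TM\xi=0$.
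\end{proof}

We apply this to relations supported on one vertex and its neighbors.

\begin{lemma}\label{lem:fibers}
Let $u\in V(G)$ and $y=\varphi(u)$, and let $K\subseteq N(u)$ satisfy $\sum_{x\in K}p_x=w_1|K|\,p_u$. For $z\in N(y)$ put $m(z)=|K\cap\varphi^{-1}(z)|$. Then
\[
A_ym=\theta m+\frac{\delta|K|}{k}\one .
\]
In particular, $K=N(u)$ gives
\begin{equation}\label{eq:m}
A_ym=\theta m+\delta\one .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relations}, $\sum_zm(z)p_z=w_1|K|\,p_y=(|K|/k)\sum_zp_z$, where the sums run over $N(y)$. The vector $m-(|K|/k)\one$ is orthogonal to $\one$, so by Lemma~\ref{lem:local}(a) it lies in the kernel of $A_y-\theta I$. Finally, $(A_y-\theta I)\one=\delta\one$.
\end{proof}

Say that $\varphi$ is \emph{bijective at $u$} if it maps $N(u)$ bijectively onto $N(\varphi(u))$. Say that it \emph{collapses $u$} if it maps $N(u)$ onto a clique, each vertex of which has exactly $t$ preimages in $N(u)$. The following lemma is the heart of the proof.

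\begin{lemma}\label{lem:dichotomy}
Let $\nu\ge\max\{\nu(G),\nu(H)\}$ and $\ell\ge\ell(G)$. If $\gamma>0$ and $\gamma^2t>\nu^2\ell$, then for each vertex $u$, either $\varphi$ is bijective at $u$ or $\varphi$ collapses $u$.
\end{lemma}
\begin{proof}
Let $y=\varphi(u)$ and let $m$ be as in~\eqref{eq:m}. For $z\in N(y)$, partition $N(u)$ into three sets: $F_z$ consists of the vertices mapped to $z$, $B_z$ of those mapped to neighbors of $z$, and $O_z$ of the rest. The set $F_z$ is independent, and all of its neighbors in $N(u)$ lie in $B_z$. By~\eqref{eq:m} and~\eqref{eq:k},
\[
|F_z|=m(z),\qquad |B_z|=\theta m(z)+\delta,\qquad |O_z|=(\theta+1)(t-m(z)).
\]
In particular $m(z)\le t$.

\emph{Claim 1. If $m(z)\ge2$, then $\gamma t\le\nu\,m(z)$.}

Write $r=m(z)$. For $w\in B_z$, let $f(w)$ be the number of neighbors of $w$ in $F_z$. Then $\sum_wf(w)=ra_1$. Counting common neighbors of pairs in $F_z$ gives $\sum_wf(w)(f(w)-1)\le\nu r(r-1)$. Since $ra_1-|B_z|=\delta(r-1)$, the Cauchy--Schwarz inequality yields
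\[
\nu r(r-1)\ge\frac{(ra_1)^2}{|B_z|}-ra_1=\frac{ra_1\,\delta(r-1)}{|B_z|}\ge\delta(r-1).
\]
The last step uses $|B_z|\le ra_1$. As $\delta=\gamma t$, the claim follows.

\emph{Claim 2. If $m(z)<t$, then $\gamma\,m(z)\le\nu\ell$.}

Here $O_z$ is not empty. We have $k-|O_z|=(\theta+1)m(z)+\delta\ge k\,m(z)/t$ by~\eqref{eq:k}. So Lemma~\ref{lem:local}(b) gives
\[
e(O_z,B_z)\ge\gamma\,m(z)\,|O_z|.
\]
On the other hand, let $w\in O_z$. The vertices $z$ and $\varphi(w)$ are distinct and non-adjacent, so they have at most $\nu$ common neighbors $z'$ in $N(y)$. Every neighbor of $w$ in $B_z$ lies in one of the corresponding sets $F_{z'}$. Each $F_{z'}$ is independent, so it contains at most $\ell$ neighbors of $w$. Hence $e(O_z,B_z)\le\nu\ell\,|O_z|$, which proves the claim.

If $2\le m(z)<t$, the two claims give $\gamma^2t\le\nu^2\ell$, contrary to the hypothesis. So $m$ takes only the values $0$, $1$ and $t$. Its values sum to $k$, so if it never takes the value $t$ then $\varphi$ is bijective at $u$.

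Suppose instead that $m(z)=t$ for some $z$. Claim 1 gives $\gamma\le\nu$, and the hypothesis then gives
\begin{equation}\label{eq:tl}
t>\ell .
\end{equation}
Since $O_z$ is empty, $z$ is adjacent to every other vertex in the support of $m$. Suppose that one of these, $z'$, has $m(z')=1$, and write $F_{z'}=\{w\}$. Then $|B_{z'}|=\theta+\delta=a_1$, so $w$ is adjacent to every vertex of $B_{z'}$. But $B_{z'}$ contains the independent set $F_z$ of size $t$, which contradicts~\eqref{eq:tl}. Therefore $m$ equals $t$ on its whole support, and the support is a clique.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be distance-regular graphs of diameter at least two with the same intersection array, and let $\nu\ge\max\{\nu(G),\nu(H)\}$ and $\ell\ge\ell(G)$. Let $\varphi$ be a homomorphism from $G$ to $H$.
\begin{enumerate}
\item If $\gamma<0$, then $\varphi$ is an isomorphism.
\item If $\gamma>0$ and $\gamma^2t>\nu^2\ell$, then $\varphi$ is an isomorphism or a coloring whose image has $1+k/t$ vertices.
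\end{enumerate}
\end{theorem}
\begin{proof}
If $\varphi$ is bijective at every vertex, then it is a covering map. Since $H$ is connected and has as many vertices as $G$, it is then an isomorphism.

Equation~\eqref{eq:m} says that $A_y(m-\one)=\theta(m-\one)$. If $\gamma<0$ then $\theta>a_1$, so $\theta$ is not an eigenvalue of $A_y$ and $m=\one$. This proves the first statement.

For the second, by Lemma~\ref{lem:dichotomy} we may assume that some vertex $u$ is collapsed, so that~\eqref{eq:tl} holds. Put $y=\varphi(u)$, $S=\varphi(N(u))$ and $C_u=S\cup\{y\}$. Then $C_u$ is a clique and $|S|=k/t=\theta+1+\gamma$. Let $x\sim u$, and let $\Lambda$ be the set of the $a_1$ common neighbors of $u$ and $x$.

The set $\varphi(\Lambda)$ is contained in $S\setminus\{\varphi(x)\}$, whose size is $\theta+\gamma<\theta+\gamma t=a_1$. So $\varphi$ is not bijective at $x$. Hence $x$ is collapsed too, and we define the clique $C_x$ in the same way as $C_u$.

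Suppose that $C_x\ne C_u$. These cliques have equal size, so there is a vertex $z\in C_x\setminus C_u$. As $y\in C_x$, we have $z\in N(y)\setminus S$. By~\eqref{eq:m}, the vertex $z$ has exactly $\delta/t=\gamma$ neighbors in $S$. All of $\varphi(\Lambda)$ lies in $S\cap C_x$ and is therefore adjacent to $z$. Also, at most $\ell$ vertices of $\Lambda$ have the same image. Thus
\[
a_1\le\gamma\ell<\gamma t=a_1-\theta,
\]
which is impossible because $\theta\ge0$. So $C_x=C_u$. Since $G$ is connected, the image of $\varphi$ is $C_u$.
\end{proof}

The first statement contains the theorem of Godsil \& Royle on triangle-free graphs, since $a_1=0$ and $t<k$ imply $\gamma<0$. By~\eqref{eq:nuell}, the hypothesis of the second can be checked from the intersection array. It can also be deduced from a lower bound on the diameter.

\begin{corollary}
Let $G$ be distance-regular with $\gamma>0$, and let $\kappa$ be as in~\eqref{eq:nuell}. Put $R=(\kappa(c_2-1)/\gamma)^2$. If $t>R$, then $G$ is a pseudocore. This holds in particular if $G$ has an induced quadrangle and $d\ge2R$.
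\end{corollary}
\begin{proof}
Only the last sentence needs proof. A distance-regular graph with an induced quadrangle satisfies Terwilliger's bound $d\le(k+c_d)/(a_1+2)$~\cite[Corollary~5.2.2]{BCN}. Since $\gamma>0$ means $k<t(a_1+1)$, we get $d<2t$.
\end{proof}

\subsection{The boundary case}

An induced subgraph $Y$ of $G$ is \emph{strongly closed} if, for all $y,v\in V(Y)$, every neighbor $z$ of $y$ with $\partial(z,v)\le\partial(y,v)$ belongs to $Y$. Such a subgraph contains all shortest paths between its vertices.

\begin{theorem}\label{thm:retract}
Let $G$ be a distance-regular graph with near polygon parameters. Then every retract of $G$ is strongly closed. If $c_2>1$, then every retract of $G$ is distance-regular.
\end{theorem}
\begin{proof}
Let $\varphi$ be a retraction onto $Y$. For $y\in Y$, write $Y(y)$ for the set of neighbors of $y$ in $Y$, so that $Y(y)=\varphi(N(y))$. Here $\theta=a_1$ and $\delta=0$. So by Lemmas~\ref{lem:components}(a) and~\ref{lem:fibers}, the fiber sizes of $\varphi$ on a component $K$ of the local graph at $y$ form an $a_1$-eigenvector of $A_y$. Such a vector is constant on components, and $\varphi(K)$ is connected. Hence $\varphi(K)$ is a whole component, and $Y(y)$ is a union of components.

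We prove the following by induction on $j$.

\begin{quote}
If $y,v\in Y$ and $\partial(y,v)=j$, then every neighbor of $y$ outside $Y$ is at distance $j+1$ from $v$.
\end{quote}

This is trivial for $j=0$, and holds for $j=1$ because $Y(y)$ is a union of components. Let $j\ge2$, let $y\in Y$, and let $K$ be a component of the local graph at $y$ that is disjoint from $Y$. For $z\in K$ put
\[
V_z=\{v\in Y:\partial(y,v)=j,\ \partial(z,v)=j-1\}.
\]
By Lemma~\ref{lem:components}(b), it is enough to show that every $V_z$ is empty.

Let $w\in Y$ with $\partial(y,w)=j-1$. By induction, all of $K$ is at distance $j$ from $w$. Apply Lemma~\ref{lem:components}(c) to the components that make up $Y(w)$. Since $K$ is connected, the number of vertices of $Y(w)$ at distance $j-1$ from $z$ is the same for all $z\in K$. By induction again, a vertex of $Y(w)$ at distance $j-2$ from $y$ is always counted here, and one at distance $j-1$ from $y$ never is. Therefore
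\[
n(w)=|V_z\cap N(w)|
\]
does not depend on the choice of $z\in K$.

Now fix $z'\in K$ and let $x=\varphi(z')$, which is a neighbor of $y$ in $Y$. Put
\[
W=\{w\in Y:\partial(y,w)=j-1,\ \partial(x,w)=j-2\}.
\]
Consider $v\in Y$ with $\partial(y,v)=j$. If $\partial(x,v)\ge j$, then $v$ has no neighbor in $W$. If $\partial(x,v)=j-1$, then $v$ has $c_{j-1}$ neighbors at distance $j-2$ from $x$. These are at distance $j-1$ from $y$ and lie in $Y$ by induction, so they are exactly the neighbors of $v$ in $W$. Counting the edges between $W$ and $V_z$, we obtain
\[
\sum_{w\in W}n(w)=c_{j-1}\,\big|\{v\in V_z:\partial(x,v)=j-1\}\big|\qquad\text{for every }z\in K.
\]
The map $\varphi$ fixes $Y$ and does not increase distances, so every $v\in V_{z'}$ has $\partial(x,v)=j-1$. Comparing an arbitrary $z$ with $z'$ therefore gives
\[
|V_{z'}|=\big|\{v\in V_z:\partial(\varphi(z'),v)=j-1\}\big|\le|V_z|.
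\]
Since $z$ and $z'$ are arbitrary, equality holds. Thus a vertex $v\in V_z$ would be at distance $j-1$ from every vertex of the component $\varphi(K)$. As $a_1>0$, Lemma~\ref{lem:components}(b) forbids this. So $V_z$ is empty, and $Y$ is strongly closed.

It follows that two vertices at distance $i$ in $Y$ have the same numbers $c_i$ and $a_i$ in $Y$ as in $G$. It remains to show that $Y$ is regular when $c_2>1$. Let $y\sim y'$ in $Y$. The set $\Lambda$ of their common neighbors lies in $Y$. Let $P$ be the set of vertices of $Y(y)$ at distance two from $y'$, and define $P'$ symmetrically. A vertex of $P$ has $c_2-1$ common neighbors with $y'$ other than $y$, all of them in $Y$. Hence
\[
(c_2-1)|P|=e(P,P')+e(P,\Lambda)=e(P,P')+\sum_{w\in\Lambda}\big(a_1-1-|N(w)\cap\Lambda|\big).
\]
The right side is symmetric in $y$ and $y'$, so $|P|=|P'|$. Thus adjacent vertices have equal valency in the connected graph $Y$.
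\end{proof}

\section{Graphs with Classical Parameters}

We use four published facts about a distance-regular graph $G$ with classical parameters $(d,b,\alpha,\beta)$ and $d\ge4$.

\begin{enumerate}[(F1)]
\item The number $b$ is an integer other than $0$ and $-1$. The graph is $Q$-polynomial, with eigenvalues $b_j/b^j-[j]$ for $0\le j\le d$. The cosines of $\lambda=b_1/b-1$ satisfy $\sigma_i-\sigma_{i+1}=(1-\lambda/k)b^{-i}$. See~\cite[Proposition~6.2.1 and Section~8.4]{BCN}.
\item If $b=1$, then $G$ is a Hamming or Doob graph ($\alpha=0$), a Johnson graph ($\alpha=1$), or a halved cube ($\alpha=2$). See~\cite[Theorem~6.1.1]{BCN}.
\item If $b\le-2$, then $G$ has no kites (Terwilliger~\cite{kite}).
\item If $G$ has near polygon parameters and no kites, then it is a Hamming graph or a dual polar graph. De Bruyn \& Vanhove~\cite{DV} prove this for $Q$-polynomial graphs.
\end{enumerate}

The dual polar graphs have $\gamma=0$, and we treat them through their geometry~\cite[Section~9.4]{BCN}. In a dual polar graph over $\mathbb F_q$, each edge lies in a unique maximal clique, called a \emph{line}, of size $s+1$. Two vertices $u,v$ at distance two lie in a unique \emph{quad}, which is the point graph of a generalized quadrangle of order $(s,q)$. The $q+1$ lines of this quad through $u$ are the lines through $u$ that contain a neighbor of $v$. We call them a \emph{pencil}. The lines through $u$ are the points of a projective space $PG(d-1,q)$, whose projective lines are the pencils.

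\begin{lemma}\label{lem:dualpolar}
A non-bipartite dual polar graph of diameter at least three is a pseudocore.
\end{lemma}
\begin{proof}
An endomorphism $\varphi$ maps lines onto lines. Each quad is a primitive strongly regular graph with cosines $-1/s$ and $1/s^2$. Its image has diameter at most two, so the vectors $p_x$ of the image have inner product $-1/s$ on edges and $1/s^2$ on non-edges. In this situation Roberson's theorem~\cite[Theorem~6.1]{Rob} says that the restriction of $\varphi$ to the quad is a coloring or an isomorphism onto an induced subgraph.

Fix $u$, and let $f$ be the induced map from the projective space at $u$ to the one at $\varphi(u)$. By the above, on each projective line $f$ is either constant or a bijection onto a projective line. Suppose that $f$ is neither injective nor constant. Then it is constant on some projective line $L$, and there is a point $P$ with $f(P)\ne f(L)$. Two projective lines that join $P$ to distinct points of $L$ are mapped bijectively onto the same projective line. A point of this image other than $f(P)$ and $f(L)$ has one preimage on each of them. These two preimages are distinct, so $f$ is constant on the projective line joining them. That line is coplanar with $L$ and so meets it, a contradiction.

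If $f$ is injective for every $u$, then $\varphi$ is an automorphism. Otherwise all lines through some vertex $u$ are mapped onto one line $C$, and so all quads through $u$ are mapped onto $C$. Every neighbor of $u$ lies in such a quad, and hence on two lines mapped onto $C$. So all lines through that neighbor are mapped onto $C$. By connectivity, the image of $\varphi$ is $C$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $G$ be a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$ and $d\ge9$. Then the core of $G$ is distance-regular. If $G$ is not a pseudocore, then $\alpha=0$ and one of the following holds:
\begin{enumerate}
\item $G$ is bipartite, a Hamming graph, or a Doob graph;
\item $b\ge2$ and $G$ contains a kite.
\end{enumerate}
\end{theorem}
\begin{proof}
The core of a distance-regular pseudocore is the graph itself or a clique, and so is distance-regular.

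Suppose first that $b\ge1$. By (F1), every eigenvalue is at least $-[d]$, and $-[d]$ occurs. Since $b_1=([d]-1)(\beta-\alpha)$ and $a_1=\beta-1+\alpha([d]-1)$, we find
\[
t=[d],\qquad\theta=\beta-\alpha-1,\qquad\gamma=\alpha .
\]
By the first part of Theorem~\ref{thm:main}, we may assume that $\alpha\ge0$.

\emph{Case 1: $b\ge2$ and $\alpha>0$.} By~\eqref{eq:nuell} with $\lambda=b_1/b-1$, we may take $\ell=(b+1)^2$ and $\nu=c_2-1=\alpha(b+1)+b$. So Theorem~\ref{thm:main} applies provided that
\begin{equation}\label{eq:classical}
[d]>(b+1)^2\,(b+1+b/\alpha)^2 .
\end{equation}
The number $\alpha(b+1)=c_2-b-1$ is a positive integer, so the right side is at most $(b+1)^6$. Let $d\ge10$. For $b=2$ we have $[d]\ge1023>3^6$. For $b\ge3$ we have $[d]>b^9\ge(b+1)^6$.

Let $d=9$. If the rational number $\theta$ is not an integer, then it is not an eigenvalue of any local graph. Equation~\eqref{eq:m} then forces $m=\one$, and $G$ is a core. If $\theta$ is an integer, then so is $\delta=\alpha[9]$. Since $[9]\equiv1\pmod{b+1}$, it follows that $\alpha$ is an integer. The right side of~\eqref{eq:classical} is then at most $(b+1)^2(2b+1)^2\le b^8<[9]$.

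\emph{Case 2: $b=1$ and $\alpha>0$.} By (F2), $G$ is a Johnson graph or a halved cube. Its local graphs are grids or triangular graphs respectively, so $\nu(G)=2\alpha$ and $\ell(G)=2$. The hypothesis of Theorem~\ref{thm:main} becomes $d>8$.

\emph{Case 3: $b\ge1$ and $\alpha=0$.} Here $c_i=[i]$ and $a_i=(\beta-1)[i]$. If $\beta=1$, then $G$ is bipartite and its core is $K_2$. Otherwise $G$ has near polygon parameters and $c_2=b+1>1$, so its core is distance-regular by Theorem~\ref{thm:retract}. If $b=1$, then $G$ is a Hamming or Doob graph by (F2). If $b\ge2$ and $G$ has no kites, then $c_2\ge3$, so $G$ is a dual polar graph by (F4). It is then a pseudocore by Lemma~\ref{lem:dualpolar}.

Finally, suppose that $b\le-2$. By (F3), each local graph is a disjoint union of at least two cliques. So $a_1\le\theta$ by Lemma~\ref{lem:local}(a), that is, $\gamma\le0$. If $\gamma<0$, then $G$ is a core. Suppose that $\gamma=0$. The differences in (F1) alternate in sign, so $\tau=b_1/b-1$. This gives $a_1=\theta=-b-1>0$ and $w_1=-1/(a_1+1)=1/b$. Then (F1) gives $w_i=b^{-i}$ for all $i$, and by Section~\ref{sec:np}, $G$ has near polygon parameters. It is not a Hamming graph, because $c_3=[3](c_2-b)>3$. So $G$ is a pseudocore by (F4) and Lemma~\ref{lem:dualpolar}.
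\end{proof}

Smaller diameters are often covered too. Inequality~\eqref{eq:classical} holds whenever $d\ge6$, $b\ge6$ and $\alpha\ge1$. The local graphs of the Grassmann and bilinear forms graphs are clique extensions of grids, with $\nu=2\gamma$ and $\ell=2$. For these graphs Theorem~\ref{thm:main} needs only $t>8$, which recovers the known results for all $d\ge3$ except $d=3$ over $\mathbb F_2$.

\section{Cliques, Colorings, and the Homomorphism Order}

The bounds of Delsarte and Hoffman give $\omega(G)\le1+k/t\le\chi(G)$ for a distance-regular graph $G$, where $\omega$ and $\chi$ are the clique and chromatic numbers. This determines when the colorings in Theorem~\ref{thm:main} occur.

\begin{corollary}
Suppose that $G$ and $H$ satisfy the second hypothesis of Theorem~\ref{thm:main}, or have the same classical parameters with $b\ge1$, $\alpha>0$ and $d\ge9$. Then there is a homomorphism from $G$ to $H$ other than an isomorphism if and only if
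\[
\chi(G)=1+k/t=\omega(H).
\]
\end{corollary}
\begin{proof}
Cases 1 and 2 above apply equally to homomorphisms from $G$ to $H$. So under either hypothesis such a homomorphism is a coloring, and $1+k/t\le\chi(G)\le\omega(H)\le1+k/t$. Conversely, if $\chi(G)=\omega(H)$, then $G$ maps onto a clique of $H$.
\end{proof}

Roberson's description of the homomorphism order of strongly regular graphs with fixed parameters therefore holds for these intersection arrays as well. The position of a graph depends only on which of $\omega$ and $\chi$ equal $1+k/t$. For example, when $d\ge9$, any homomorphism in either direction between the Grassmann graph $J_q(2d+1,d)$ and its twisted version is a coloring.

\section{A Generalization}

The proof of Theorem~\ref{thm:main} uses no cosine beyond $w_2$. A connected graph is \emph{$2$-walk-regular} if, for each of its eigenspace projections, the $uv$-entry depends only on $\partial(u,v)$ whenever $\partial(u,v)\le2$. Such a graph has well defined $k$, $a_1$, $b_1$ and $c_2$, and Equation~\eqref{eq:two} determines $w_1$ and $w_2$ from $k$, $a_1$ and $\tau$. So Lemmas~\ref{lem:local} and~\ref{lem:relations}--\ref{lem:dichotomy} hold with the same proofs. Only the equality of the numbers of vertices is lost, and we obtain the following.

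\begin{theorem}
Let $G$ and $H$ be non-complete $2$-walk-regular graphs with the same $k$, $a_1$ and $\tau$. Then both statements of Theorem~\ref{thm:main} hold with ``covering map'' in place of ``isomorphism''. In particular, $G$ is a core if $\gamma<0$, and a pseudocore if $\gamma>0$ and $\gamma^2t>\nu(G)^2\ell(G)$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

Three cases separate these results from a full solution of Problem~45 of~\cite{DKT}.

The first is $\gamma>0$ with $\gamma^2t\le\nu^2\ell$. This range contains many strongly regular graphs, so Theorem~\ref{thm:main} does not replace Roberson's theorem. It also contains the non-complete regular complete multipartite graphs with at least three parts, which are not pseudocores. We know of no other distance-regular graph with $\gamma>0$ that fails to be a pseudocore.

The second is $\gamma=0$ with $a_1>0$ but without near polygon parameters. Here the averaging property in Lemma~\ref{lem:components} can fail, and we have no substitute for it.

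The third is to decide which of the retracts allowed by Theorem~\ref{thm:retract} actually occur. For classical parameters with $d\ge9$, this concerns only the second alternative of Theorem~\ref{thm:classical}. We know of no graph of that kind. If there is none, then the Cartesian powers of the Shrikhande graph are the only distance-regular graphs with classical parameters and $d\ge9$ that are not core-complete.

Since core-completeness fails in general, Theorem~\ref{thm:classical} suggests a question to take its place: is the core of every distance-regular graph distance-regular?

\end{document}
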